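\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Synchronization, pulsing, and leader switching of delay-coupled fiber ring lasers: solution in the many-mode limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments and simulations on two mutually delay-coupled fiber ring lasers show synchronization that grows with the coupling, is nearly the same for both directions of time shift, and is accompanied by switches of leader and follower. We solve the stochastic model of this system in the limit of many modes and small change per round-trip, retaining detuning, noise, and the dynamics of the gain. The steady state is unique. Its two time-shifted cross-correlations are exactly equal, increase strictly with the coupling $\kappa$, and are given by the root of a cubic. For weak noise they reduce to $\min(1,\kappa^2/2\delta^2)$, where $2\delta$ is the detuning, so complete synchronization requires $\sqrt2$ times the coupling that locks single-mode lasers. The state is stable whenever $\kappa\ge\delta$, and for weak noise we locate its instability exactly. With no fitted parameters, the theory places the end of pulsing at $\kappa=0.0067$ and the end of traveling waves at $\kappa=0.0097$, consistent with published simulations. We also obtain the rate at which the leader is forgotten. For matched lasers with weak noise, the switching frequency is proportional to the coupling.
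\end{abstract}

\maketitle

\textbf{Two fiber ring lasers that exchange a little light develop nearly the same irregular intensity pattern, displaced by the travel time between them. Either laser can appear to be ahead, and the roles change at random. The purpose of this paper is to derive these observations from the laser equations. The calculation is possible because an erbium amplifier responds only to the total power of a large number of modes. It gives formulas for how well the lasers synchronize, when their steady operation gives way to oscillations, and how quickly they exchange roles.}

When two oscillators interact through a delayed signal, their outputs often agree best after one of them has been shifted by the delay. In semiconductor lasers this was observed by Heil \textit{et al.}~\cite{Heil}, and exchanges of leader and follower were studied in Refs.~\cite{Mulet,Kanno}.

Fiber ring lasers differ in having thousands of modes and a very slow gain. Shaw, Schwartz, Rogers, and Roy \cite{Shaw} studied a mutually coupled pair by experiment and by simulating a stochastic delay model based on Ref.~\cite{Williams}; see also Ref.~\cite{Rogers}. They found that synchronization improves with coupling, that the two time shifts are almost equivalent, and that in most cases the leader changes more often at stronger coupling. Their simulations also passed from steady operation to pulsing and then to traveling waves. Later studies of coupled fiber lasers addressed zero-lag synchronization \cite{Schwartz,Landsman} and dynamical complexity \cite{Franz}. To our knowledge, no formula has been given for the synchronization curve, the boundaries between regimes, or the switching rate.

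Several related problems have been treated analytically. Correlations of delay-coupled linear elements with noise and prescribed damping were computed by D'Huys \textit{et al.}~\cite{DHuys12}, and noise-induced hopping between the frequencies of delay-coupled oscillators was analyzed in Ref.~\cite{DHuys14}. Two single-mode lasers with detuning $2\delta$ and instantaneous dissipative coupling lock when $\kappa>\delta$, and they can show amplitude instabilities near this threshold \cite{Thornburg,Pando}.

We borrow two ideas. The first is that noisy linear modes sharing one saturable gain behave like the spherical model of magnetism \cite{Berlin}. Fischer and Weill \cite{Fischer} used such a description for a single laser, and spherical models have recently been applied to nonreciprocal spins and to oscillator networks \cite{Lorenzana,Ikeda}. The second is to treat the phase acquired over a long delay as a continuous variable \cite{Lichtner}. Our contribution is the solution of the resulting problem for two detuned lasers, together with its stability and switching statistics.

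The model is reduced in Sec.~\ref{sec:model}. Its steady state and stability are found in Sec.~\ref{sec:dynamics}. Section~\ref{sec:sync} gives the synchronization curve, and Sec.~\ref{sec:switch} treats leader and follower.

\section{Description of model}
\label{sec:model}

We measure time in round-trips $\tau_R$. Let $d=\tau_d/\tau_R$ be the coupling delay and $\varepsilon=\gamma_\parallel\tau_R$ the decay rate of the inversion. The fields $E_j$ and inversions $W_j$ of Ref.~\cite{Shaw} obey
\begin{align}
E_j(t)&=R\,e^{\Gamma(1-i\alpha_j)W_j+i\Delta\phi}F_j(t)+\xi_j(t),\label{E}\\
\dot W_j&=\varepsilon\left[q-1-W_j-|F_j|^2\left(e^{2\Gamma W_j}-1\right)\right],\label{W}
\end{align}
where $F_{1,2}(t)=E_{1,2}(t-1)+\kappa E_{2,1}(t-d)$. Here $R$ is the return coefficient, $\Gamma$ the gain, $\alpha_j$ the detuning factors, $\Delta\phi$ the propagation phase, and $q$ the pump. The ring is divided into $N$ cells, and the circular Gaussian noise $\xi_j$ is independent for each laser and time step.

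Gain balances loss at $W_0=-\ln R/\Gamma$, and the corresponding intensity is $I_0=(q-1-W_0)/(R^{-2}-1)$. The round-trip phases are then $\Delta\phi+\alpha_j\ln R=\bar\phi\pm\delta$, and we label the lasers so that Laser 1 has the upper sign. We put $g_j=\Gamma(W_j-W_0)$ and
\begin{equation}
\delta=\tfrac12|(\alpha_1-\alpha_2)\ln R|,\qquad
\sigma=\frac{\Ex|\xi_j|^2}{2I_0},\qquad
\Omega^2=2\varepsilon\Gamma(q-1-W_0).
\end{equation}
Their values are listed in Table~\ref{tab}. Throughout, $\kappa,\sigma,\Omega>0$.

\begin{table}
\caption{\label{tab}Reduced parameters, evaluated from Table I of Ref.~\cite{Shaw}. We take $\Ex|\xi_j|^2=D^2$. If $D$ is the standard deviation of each quadrature, $\sigma$ doubles.}
\begin{ruledtabular}
\begin{tabular}{ccl}
Parameter & Value & Description\\ \hline
$\delta$ & $6.87\times10^{-3}$ & half the detuning\\
$\Omega$ & $4.87\times10^{-3}$ & relaxation frequency\\
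$\sigma$ & $2.7\times10^{-5}$ & noise strength\\
$\kappa$ & up to $0.014$ & coupling strength
\end{tabular}
\end{ruledtabular}
\end{table}

We take three limits in turn. First, the change per round-trip is small: $\kappa$, $\alpha_j$, $\sigma$, $\Omega$, and $g_j$ are of order $\eta\ll1$, and $\varepsilon=O(\eta^2)$. Write $E_j=(I_0/N)^{1/2}\sum_\omega a_j(\omega,t)e^{i\omega t}$, summed over $N$ consecutive frequencies $\omega\in\bar\phi+2\pi\mathbb Z$. The amplitudes vary on the time scale $1/\eta$. To first order in $\eta$, Eq.~(\ref{E}) becomes
\begin{equation}
d\mathbf a=M\mathbf a\,dt+\sqrt{2\sigma}\,d\mathbf B,\qquad
M=\begin{pmatrix}g_1+i\delta&c\\ c&g_2-i\delta\end{pmatrix},\qquad c=\kappa e^{-i\theta}.
\end{equation}
Here $\theta=\omega d-\bar\phi$, and the complex Wiener processes are independent, with $\Ex|dB_j|^2=dt$. In Eq.~(\ref{W}) the beats between modes average out and the terms $\varepsilon g_j$ are of higher order. This leaves $\dot g_j=\frac12\Omega^2(1-N^{-1}\sum_\omega|a_j|^2)$.

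Second, $N\to\infty$ with $d$ irrational. The phases $\theta$ then fill the circle uniformly, and the sum over modes equals its expectation. With $\av{\cdot}$ denoting the average over $\theta$, the covariance $P(\theta,t)=\Ex\,\mathbf a\mathbf a^\dagger$ obeys the closed nonlinear system
\begin{equation}
\dot P=MP+PM^\dagger+2\sigma\mathbf 1,\qquad
\dot g_j=\tfrac12\Omega^2\left(1-\av{P_{jj}}\right).\label{model}
\end{equation}
By a steady state we mean a fixed point with $P$ continuous in $\theta$ and positive semidefinite. In such a state the mean power is constant, while the pattern in the ring is a fluctuating Gaussian field.

Third, the detector averages over many cells, and its response time is a vanishing fraction of a round-trip. By the central limit theorem, the recorded intensities are Gaussian, and so are the fluctuations of statistics accumulated over a round-trip.

These are leading-order reductions, for which we do not give error bounds. The four results below are derived for the reduced model.

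\section{Effect of coupling on system dynamics}
\label{sec:dynamics}

We first find the steady state and then determine its stability.

\textbf{Result 1.} \textit{Equations (\ref{model}) have exactly one steady state. Let $x$ be the unique root in $(0,1)$ of}
\begin{equation}
\kappa^2=2x\left[\delta^2+\frac{\sigma^2}{(1-x)^2}\right].\label{cubic}
\end{equation}
\textit{Then $g_1=g_2=-m$, where}
\begin{equation}
m=\sqrt{A^2+x\kappa^2/2},\qquad A=\sigma/(1-x).\label{mA}
\end{equation}

To derive this, write $g_{1,2}=-m\pm w$, $c=c_r+ic_i$, $n=P_{11}+P_{22}$, $z=P_{11}-P_{22}$, and $u+iv=2P_{21}$. Then
\begin{equation}
\begin{aligned}
\dot n/2&=-mn+wz+c_ru+2\sigma,&\quad \dot u/2&=-mu+\delta v+c_rn,\\
\dot z/2&=-mz+wn-c_iv,&\quad \dot v/2&=-mv-\delta u+c_iz.
\end{aligned}\label{stokes}
\end{equation}
We abbreviate this as $\dot{\mathbf S}/2=(\mathcal L-m)\mathbf S+(2\sigma,0,0,0)$, with $\mathbf S=(n,z,u,v)$. We shall need the solution of $(p-\mathcal L)\mathbf S=(f_1,f_2,0,0)$. With $Z_p=p^2+\delta^2$ and $\tilde w=w+\delta c_rc_i/Z_p$, elimination gives
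\begin{gather}
u=(pc_rn+\delta c_iz)/Z_p,\qquad v=(pc_iz-\delta c_rn)/Z_p,\label{uv}\\
\begin{pmatrix}p(1-c_r^2/Z_p)&-\tilde w\\-\tilde w&p(1+c_i^2/Z_p)\end{pmatrix}
\begin{pmatrix}n\\z\end{pmatrix}=\begin{pmatrix}f_1\\f_2\end{pmatrix}.\label{elim}
\end{gather}

In a steady state $MP+PM^\dagger=-2\sigma\mathbf 1$. By Lyapunov's theorem this has a positive semidefinite solution exactly when $M$ is stable, so $m>0$ and $n>0$. Take $p=m$ and $(f_1,f_2)=(2\sigma,0)$, and let $\Pi$ be the product of the diagonal entries in Eq.~(\ref{elim}). Positivity of $n$ requires $\Pi>\tilde w^2$, and
\[
z=2\sigma\tilde w/(\Pi-\tilde w^2).
\]
This is an odd, increasing function of $\tilde w$. Reversing $\theta$ preserves $\Pi$ and reverses $c_rc_i$, so $z(\theta)+z(-\theta)$ has the sign of $w$. The gain equations require $\av z=0$, and therefore $w=0$.

The eigenvalues of $M$ are now $-m\pm\lambda$, with $\lambda^2=c^2-\delta^2$. Write $\lambda=\mu+i\nu$ with $\mu\ge0$, and put $k=\kappa^2/2$ and $Y=m^2-k\cos2\theta$. The determinant in Eq.~(\ref{elim}) is $Q(p)/Z_p$, where
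\begin{equation}
Q(p)=(p^2-c_r^2)(p^2+c_i^2)+\delta^2p^2=(p^2-\mu^2)(p^2+\nu^2).\label{Q}
\end{equation}
In particular $Q(m)=Y^2+\delta^2m^2-k^2$, and
\begin{equation}
(n,z,u,v)=\frac{2\sigma}{Q(m)}\left(m(Z_m+c_i^2),\ \delta c_rc_i,\ c_r(m^2+c_i^2),\ -\delta mc_r\right).\label{state}
\end{equation}

All modes decay when $Q(m)>0$ for every $\theta$. If $m^2\le k$, then $Y$ vanishes somewhere and the condition is $\delta m>k$. If $m^2>k$, the minimum is at $\theta=0$ and the condition is $m^2>\kappa^2-\delta^2$. Hence we need $m>m_0=\max_\theta\mu$, where
\begin{equation}
m_0=\begin{cases}\kappa^2/2\delta,&\kappa\le\sqrt2\,\delta,\quad\text{attained at }\cos2\theta=\kappa^2/2\delta^2,\\
\sqrt{\kappa^2-\delta^2},&\kappa\ge\sqrt2\,\delta,\quad\text{attained at }\theta=0,\pi.\end{cases}\label{m0}
\end{equation}

It remains to impose $I(m)\equiv\av n/2=1$. Introduce $\ell$ by
\begin{equation}
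m^2+\delta^2=\ell^2+k^2/\ell^2,\qquad x=k/\ell^2,\qquad A=\sqrt{\ell^2-\delta^2}.\label{ell}
\end{equation}
As $\ell$ increases from $\max(\delta,\sqrt k)$ to infinity, $m$ increases from $m_0$ to infinity, and $m^2=A^2+xk$. Put $b^2=\delta^2m^2-k^2=A^2(\delta^2-xk)$. For $b^2>0$ an elementary integral gives
\[
\av{\frac1{Y-ib}}=\frac1{\sqrt{(m^2-ib)^2-k^2}}=\frac1{m(A-ib/A)}.
\]
Since $A^2+b^2/A^2=\ell^2(1-x^2)$, the real and imaginary parts yield
\begin{equation}
\av{\frac1{Q(m)}}=\frac1{mA\ell^2(1-x^2)},\qquad \av{\frac Y{Q(m)}}=A^2\av{\frac1{Q(m)}}.\label{averages}
\end{equation}
These identities extend to all $m>m_0$ by analyticity, and to $\delta=0$ by continuity. Using $Z_m+c_i^2=Y+k+\delta^2$ and $A^2+k+\delta^2=\ell^2(1+x)$, we find
\begin{equation}
I(m)=\frac{\sigma}{(1-x)A}.\label{I}
\end{equation}
The denominator increases strictly from zero to infinity with $\ell$. Thus $I=1$ has exactly one solution, which is Eqs.~(\ref{cubic})--(\ref{mA}). This establishes Result 1 and shows that $m\to m_0$ as $\sigma\to0$.

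\textbf{Result 2.} \textit{If $\kappa\ge\delta$, the steady state is linearly stable for every $\sigma$ and $\Omega$. If $\kappa<\delta$, then for all sufficiently small $\sigma$ it is stable when $\kappa^2>\delta^2-\Omega^2/8$, and unstable to antiphase oscillations of the two powers when}
\begin{equation}
\kappa^2<\delta^2-\Omega^2/8.\label{pulse}
\end{equation}

Perturb the gains by $(g_+\pm g_-)e^{2\zeta t}$ and put $p=m+\zeta$. The response of $\mathbf S$ is
\[
(p-\mathcal L)^{-1}\left[g_+\mathbf S+g_-(z,n,0,0)\right].
\]
Because of the symmetry $(\theta,z)\to(-\theta,-z)$, the changes in $\av n/2$ and $\av z/2$ have the forms $\chi_+g_+$ and $\chi_-g_-$. At fixed gains the spectrum lies in $\re\zeta\le m_0-m<0$. Any spectrum of the full linearization in $\re\zeta\ge0$ therefore consists of roots of
\begin{equation}
4\zeta+\Omega^2\chi_\pm(\zeta)=0.\label{char}
\end{equation}
There are none if $\re\chi_\pm>0$ in that half-plane.

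\textit{In-phase perturbations.} The resolvent identity gives $\chi_+=[1-I(p)]/\zeta$. Here $I(p)$ is Eq.~(\ref{I}), continued on the branch $|\ell^2|>k$ of Eq.~(\ref{ell}). For $p=m+iy$ with $y>0$ we have $\im p^2>0$, and hence $\im\ell^2>0$. Both $A$ and $1-k/\ell^2$ then have arguments in $(0,\pi/2)$. It follows that $\re\chi_+(iy)=-\im I(p)/y>0$. Negative $y$ follows by conjugation, and $\chi_+(0)=-I'(m)>0$. Since $\chi_+$ vanishes at infinity, the minimum principle gives $\re\chi_+>0$ throughout $\re\zeta\ge0$. These perturbations always decay.

\textit{Antiphase perturbations.} Equation (\ref{elim}) with $(f_1,f_2)=(z,n)$ gives
\begin{equation}
\chi_-=\av{\tfrac12n\,\Xi},\qquad
\Xi=\frac{p(Z_p-c_r^2)+\psi}{Q(p)},\qquad
\psi=\frac{\delta^2c_r^2c_i^2}{m(Z_m+c_i^2)}.\label{Xi}
\end{equation}
Let $\beta_+=\mu^2+c_i^2$ and $\beta_-=\nu^2-c_i^2$. From $\lambda^2=c^2-\delta^2$ we have
\[
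\beta_\pm=\tfrac12\left[|\lambda|^2\pm(\kappa^2-\delta^2)\right],\qquad |\lambda|^4=(\kappa^2-\delta^2)^2+4\delta^2c_i^2,
\]
so $\beta_\pm\ge0$ and $\beta_+\beta_-=\delta^2c_i^2$. Also $Z_p-c_r^2=p^2-\mu^2+\beta_-$, which gives
\begin{equation}
|\lambda|^2\,\Xi=\frac{\beta_-p+\psi}{p^2-\mu^2}+\frac{\beta_+p-\psi}{p^2+\nu^2}.
\end{equation}
At $p=a+iy$ with $a\ge m$, the real parts of these two fractions have the signs of
\begin{align*}
&(\beta_-a+\psi)(a^2-\mu^2)+(\beta_-a-\psi)y^2,\\
&(\beta_+a-\psi)(a^2+\nu^2)+(\beta_+a+\psi)y^2 .
\end{align*}
The inequality $Q(m)>0$ says that $m^2(Z_m+c_i^2)>c_r^2(m^2+c_i^2)$. Together with $m>\mu$, it implies
\[
\psi\le\frac{m\delta^2c_i^2}{m^2+c_i^2}\le m\beta_-.
\]
If $\kappa\ge\delta$, then also $\beta_-\le\beta_+$. Both real parts are then nonnegative, and their sum is positive except at isolated $\theta$ where $\lambda=0$. This proves the first statement.

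Now fix $\kappa<\delta$ and let $\sigma\to0$. By Eq.~(\ref{state}), the unit weight $n/2$ concentrates at the maxima of $\mu$. There $c_{r,i}^2=m_0(\delta\pm m_0)$, $\nu^2=\delta^2-m_0^2$, $\beta_-=\delta(\delta-m_0)$, and $\psi\to m_0\beta_-$. Hence
\[
\chi_-\to\frac{\zeta^2+m_0\zeta+\delta(\delta-m_0)}{\zeta(\zeta^2+2m_0\zeta+\delta^2)},
\]
uniformly on $\re\zeta\ge0$, $|\zeta|\ge r_0$, for any $r_0>0$.

No root lies in the omitted half-disk if $r_0$ is small. To see this, write $\Xi=\varrho/(\zeta+m-\mu)$. The factor $\varrho$ is analytic and bounded near $\zeta=0$, uniformly in $\theta$ and small $\sigma$. At $\zeta=0$ it is real and bounded away from zero, because the numerator in Eq.~(\ref{Xi}) is at least $m\beta_-\ge m_0(\delta^2-\kappa^2)$. For given $\zeta$, the numbers $1/(\zeta+m-\mu)$ all lie in one quadrant and have modulus at least $1/(r_0+m)$. Thus $|\chi_-|$ has a positive lower bound independent of small $r_0$ and $\sigma$, while $|4\zeta|\le4r_0$.

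Outside the half-disk, Eq.~(\ref{char}) tends to the quartic
\[
\zeta^4+2m_0\zeta^3+(\delta^2+\tfrac14\Omega^2)\zeta^2+\tfrac14\Omega^2m_0\zeta+\tfrac14\Omega^2\delta(\delta-m_0)=0.
\]
Its coefficients are positive, and its third Routh--Hurwitz determinant is
\[
\tfrac12m_0^2\Omega^2\left(\kappa^2-\delta^2+\Omega^2/8\right).
\]
If this is positive, all roots lie in the left half-plane. If it is negative, a complex pair lies in the right half-plane. By uniform convergence and Rouch\'e's theorem, both conclusions persist for small $\sigma$. This completes Result 2.

At fixed noise, stability returns at very weak coupling. We estimate this lower boundary by expanding Eq.~(\ref{Xi}) for $m\ll\Omega<2\delta$:
\[
\Xi\simeq\frac1\zeta-\frac m{\zeta^2}-\frac{c_i^2}{\zeta(\zeta^2+\delta^2)}+\frac{\psi}{\zeta^2(\zeta^2+\delta^2)} .
\]
Equations (\ref{stokes}) and (\ref{uv}) give $\av{n\psi}/2\simeq\delta^2(m-\sigma)$, so $\re\chi_-(iy)\simeq(\sigma\delta^2-my^2)/[y^2(\delta^2-y^2)]$. The root near $i\Omega/2$ is therefore unstable when $m>4\sigma\delta^2/\Omega^2$, where $m^2\simeq\sigma^2+\kappa^4/4\delta^2$.

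We can now compare with the regimes reported in Ref.~\cite{Shaw}. Pulsing was seen for $0.003<\kappa<0.007$. Equation (\ref{pulse}) puts the upper end at $0.0067$. Our estimate of the lower end is $0.0017$ or $0.0024$, depending on the noise convention. It omits the damping of the inversion, which is comparable to $\sigma$ for these parameters.

Traveling waves were seen at $\kappa=0.009$ and had faded at $0.011$. By Eq.~(\ref{m0}), for $\kappa<\sqrt2\delta$ the power collects in two families of modes with frequency offsets $\pm(\delta^2-m_0^2)^{1/2}$. Their beats drift around the ring. The offsets vanish at $\sqrt2\delta=0.0097$.

\section{Synchronization}
\label{sec:sync}

We next compute the measures of synchronization in the steady state. Let $C_{12}$ be the correlation coefficient of the intensity of Laser 1 at time $t-d$ with that of Laser 2 at time $t$. Let $C_{21}$ be the same with the lasers interchanged.

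\textbf{Result 3.} \textit{For all detunings and noise strengths, $C_{12}=C_{21}=C$, where}
\begin{equation}
C=x\left(1-\frac{\sigma}{m+A}\right).\label{C}
\end{equation}
\textit{This increases strictly with $\kappa$, and}
\begin{equation}
\lim_{\sigma\to0}C=\min\left(1,\frac{\kappa^2}{2\delta^2}\right).\label{weak}
\end{equation}

For circular Gaussian fields, the intensity correlation is the squared modulus of the normalized field correlation \cite{Goodman}. A shift by $d$ multiplies each mode by $e^{i\theta}$, up to a common phase. Since $u$ and $v$ are even in $\theta$,
\[
C_{12,21}=\left|\av{\tfrac12e^{i\theta}(u\pm iv)}\right|^2=\frac{\av{c_ru}^2+\av{c_rv}^2}{4\kappa^2}.
\]
The two shifts are therefore equivalent. Averaging the first of Eqs.~(\ref{stokes}) gives $\av{c_ru}/2=m-\sigma$. From Eqs.~(\ref{state}) and (\ref{averages}), with $c_r^2=m^2+k-Y$,
\[
\tfrac12\av{c_rv}=-\frac{\sigma\delta\,(m^2+k-A^2)}{A\ell^2(1-x^2)}=-\delta x.
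\]
Now use $\sigma=(1-x)A$, $m^2=A^2+xk$, and $\delta^2x^2=xk-x^2A^2$:
\[
\kappa^2C=(m-\sigma)^2+\delta^2x^2=2xk-2\sigma(m-A).
\]
This is Eq.~(\ref{C}), because $m-A=xk/(m+A)$.

By Eqs.~(\ref{cubic})--(\ref{mA}), $x$, $A$, and $m$ all increase with $\kappa$, so $C$ does too. As $\sigma\to0$, Eq.~(\ref{cubic}) gives $x\to\min(1,\kappa^2/2\delta^2)$, while $\sigma/(m+A)<\sigma/m_0\to0$. This proves Result 3.

At the single-mode locking threshold $\kappa=\delta$, the weak-noise correlation is only $1/2$. The delay supplies every coupling phase $\theta$. Below $\sqrt2\delta$ the modes of lowest loss are those that reside mainly in one ring or the other. Noise rounds the corner in Eq.~(\ref{weak}): at $\kappa=\sqrt2\delta$, Eq.~(\ref{cubic}) gives $1-C\simeq(\sigma/\delta)^{2/3}$. For matched lasers, $\delta=0$, the solution reduces to
\begin{equation}
m=\sqrt{\kappa^2+\sigma^2},\qquad C=\frac{m-\sigma}{m+\sigma},\label{matched}
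\end{equation}
and synchronization begins at $\kappa\sim\sigma$.

Phase synchronization follows from $C$. The analytic signals of the recorded intensities, with means removed, are circular Gaussian variables with correlation $C$. For two such variables the mean phase coherence is known \cite{Aydore} to be
\begin{equation}
\mathcal R=\frac\pi4\,C\;{}_2F_1\!\left(\tfrac12,\tfrac12;2;C^2\right).
\end{equation}
The series has positive coefficients and equals $4/\pi$ at $C=1$. Thus $\mathcal R$ is also equal for the two shifts and strictly increasing in $\kappa$, and $\mathcal R<C$. This ordering was typical of both the experiment and the simulations of Ref.~\cite{Shaw}.

\section{Switching}
\label{sec:switch}

Since $C_{12}=C_{21}$, a leader appears only through fluctuations. Let $X(t)$ be the difference of the two sample correlations over one complete round-trip, divided by its standard deviation. The rule of Ref.~\cite{Shaw} names a leader when $|X|>h$, and counts a switch when that leader differs from the last one named. We denote the mean time between switches by $T_h$.

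In our limit $X$ is a centered stationary Gaussian process. The fraction of round-trips with an identified leader is therefore $\operatorname{erfc}(h/\sqrt2)$ for every coupling. At $h=1$ this is $31.7\%$, compared with the reported value of about $30\%$.

Let $r(s)$ be the autocorrelation of $X$, and let $\Lambda=-r'(0^+)$ be the rate at which the leader is forgotten. Gaussian variables with correlation $r$ have opposite signs with probability $\pi^{-1}\arccos r$. With zero cutoff, the number of switches per round-trip is thus $\sqrt{2\Lambda}/\pi$ to leading order in $\eta$.

\textbf{Result 4.} \textit{(a) For $\delta=0$ and any $\sigma$,}
\begin{equation}
\Lambda=\frac{2(\kappa^2+2\sigma^2)}{\sqrt{\kappa^2+\sigma^2}}.\label{La}
\end{equation}
\textit{(b) For $\kappa>\sqrt2\delta$,}
\begin{equation}
\lim_{\sigma\to0}\Lambda=\frac{2\kappa^2}{\sqrt{\kappa^2-\delta^2}}\,\frac{\av f}{\av{f^2}},\qquad
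f=\frac{1+\sin^2\theta}{1-2\delta^2/\kappa^2+\sin^2\theta}.\label{Lb}
\end{equation}
\textit{Both rates increase strictly with $\kappa$.}

\textit{(c) For $\delta=0$ and $\sigma\to0$, $r(s)\to e^{-2\kappa|s|}J_0(2\kappa s)$. For the limiting process and any $h>0$, $\kappa T_h$ depends only on $h$, and}
\begin{equation}
\left|\frac{\Theta(h)}{2\kappa T_h}-1\right|\le\frac h{\sqrt\pi},\qquad
\Theta(h)=\sqrt{2\pi}\int_0^he^{y^2/2}\,dy.\label{Th}
\end{equation}

We begin with a formula for $r$. Follow the light back and forth between the lasers, and let site $l$ be the point displaced by $ld$ around the ring. It belongs to Laser $j=1$ for even $l$ and to Laser $j=2$ for odd $l$. Different chains of this kind are independent. Along a chain, the intensity covariance at lag $s\ge0$ is
\[
K_l(s)=|G_l(s)|^2,\qquad G_l(s)=\av{e^{il\theta}\left(e^{Ms}P\right)_{j1}}.
\]
Interchanging the lasers and reversing $\theta$ conjugates $M$, so $K_l$ does not depend on the starting site.

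If $\mathcal I_l$ is the centered intensity at site $l$, each chain contributes $\sum_l(-1)^l\mathcal I_l\mathcal I_{l+1}$ to the difference of correlations. Fluctuations of the common normalization are of higher order. Wick's theorem gives $r(s)=V(s)/V(0)$, with
\begin{equation}
V=\sum_l(-1)^l\left(K_l^2+K_{l-1}K_{l+1}\right)=\frac12\sum_l(-1)^lH_l^2,\label{V}
\end{equation}
where $H_l=2K_l-K_{l-1}-K_{l+1}$. The steady-state equation implies
\[
K_l'(0^+)+K_{-l}'(0^+)=2\re\left[G_l^*\av{e^{il\theta}(MP+PM^\dagger)_{j1}}\right],
\]
which is $-4\sigma$ for $l=0$ and zero otherwise. Since $H_l(0)$ is even in $l$, only this combination enters $V'(0^+)$. With all quantities evaluated at $s=0$,
\begin{equation}
\Lambda=\frac{8\sigma(H_0+H_1)}{\sum_l(-1)^lH_l^2}.\label{Lgen}
\end{equation}
This formula holds for all parameter values.

\textit{Part (a).} For $\delta=0$ the eigenvectors of $M$ are $(1,\pm1)$, and
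\begin{equation}
G_l(s)=\av{e^{il\theta}\,\frac{\sigma e^{(c-m)s}}{m-c_r}}.\label{G0}
\end{equation}
At $s=0$ this gives $K_l=C^{|l|}$. Summing the geometric series in Eq.~(\ref{Lgen}) and using Eq.~(\ref{matched}),
\[
\Lambda=4\sigma\frac{1+C^2}{1-C^2}=2\left(m+\frac{\sigma^2}m\right).
\]
This is Eq.~(\ref{La}), and it increases with $m$ because $m>\sigma$.

\textit{Part (b).} Multiply $G_l(0)$ for odd $l$ by the phase factor $(m_0+i\delta)/\kappa$, and call the resulting sequence $G^r_l+iG^i_l$. By Eq.~(\ref{state}), $G^r_l$ and $G^i_l$ are the Fourier coefficients of
\begin{align*}
\hat G^r&=\frac{\sigma}{Q(m)}\left\{m(Z_m+c_i^2)+\left[m_0(m^2+c_i^2)+\delta^2m\right]\cos\theta\right\},\\
\hat G^i&=\frac{\sigma\delta}{Q(m)}\left[(m^2-mm_0+c_i^2)\cos\theta-ic_rc_i\right].
\end{align*}
Here
\[
Q(m)=m^2(m^2-m_0^2)+c_i^2(2m^2-\kappa^2+c_i^2),
\]
and $m^2-m_0^2=\ell^2\sigma^2/A^2$. As $\sigma\to0$, $A$ and $2m^2-\kappa^2$ have positive limits, so $Q(m)$ is comparable to $\sigma^2+\sin^2\theta$. The expression in braces is $m_0(\kappa^2+c_i^2)(1+\cos\theta)+O(\sigma^2)$. For $|\theta|\le\pi$ we therefore have
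\[
\hat G^r=O\!\left(\frac{\sigma}{\sigma^2+\theta^2}\right),\qquad
\hat G^i=O\!\left(\frac{\sigma}{\sigma+|\sin\theta|}\right).
\]

It follows that $G^i_l$ and $G^r_{l+1}-G^r_l$ have supremum $O(\sigma|\ln\sigma|)$ and square-sum norm $O(\sigma^{1/2})$. Their squares are $o(\sigma)$ in that norm. Taking the second difference of $K_l=(G_l^r)^2+(G_l^i)^2$ gives, in the same norm,
\[
H_l=2G^r_l\left(2G^r_l-G^r_{l-1}-G^r_{l+1}\right)+o(\sigma).
\]
Now $G^r_l\to1$ boundedly for each $l$. Also $2(1-\cos\theta)\hat G^r/\sigma\to2m_0f/\kappa^2$ boundedly for almost every $\theta$. By Parseval's theorem, $H_l/\sigma$ converges in norm to the Fourier coefficients of $4m_0f/\kappa^2$. Since $f$ has only even harmonics, Eq.~(\ref{Lgen}) becomes Eq.~(\ref{Lb}).

The prefactor in Eq.~(\ref{Lb}) increases for $\kappa^2>2\delta^2$. For the other factor, put $y=1-2\delta^2/\kappa^2$ and $e_y=1/(y+\sin^2\theta)$. Then $\partial_yf=-fe_y$, and
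\[
\frac{d}{dy}\ln\frac{\av f}{\av{f^2}}=2\frac{\av{f^2e_y}}{\av{f^2}}-\frac{\av{fe_y}}{\av f}.
\]
Because $f=1+(1-y)e_y$ is nondecreasing in $e_y$, the first weighted mean is at least the second. The derivative is positive, which proves monotonicity.

\textit{Part (c).} The estimates of part (b) apply to Eq.~(\ref{G0}) at any fixed $s\ge0$. They show that $H_l(s)/\sigma$ converges to the Fourier coefficients of $(4/\kappa)e^{(c-\kappa)s}$. These are $(4/\kappa)e^{-\kappa s}(\kappa s)^l/l!$ for $l\ge0$ and zero otherwise. Equation (\ref{V}) gives
\[
r(s)\to e^{-2\kappa s}\sum_{l\ge0}\frac{(-1)^l(\kappa s)^{2l}}{(l!)^2}=e^{-2\kappa s}J_0(2\kappa s).
\]
The limiting process depends on time only through $\kappa t$, so $T_h\propto1/\kappa$.

To bound the constant, write $r(s)=\av{e^{-\Lambda|s|}\cos(\Lambda s\sin\theta)}$ with $\Lambda=2\kappa$. We may then realize $X$ as the real part of a superposition over $\theta$ of independent circular Ornstein--Uhlenbeck processes with complex rates $\Lambda(1+i\sin\theta)$. Hence
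\[
dX=(-\Lambda X+\beta)\,dt+\sqrt{2\Lambda}\,dB.
\]
Here $\beta(t)$ is the superposition of the imaginary parts, weighted by $\Lambda\sin\theta$. It is Gaussian, independent of $X(t)$, and has variance $\Lambda^2/2$. Thus $\Ex|\beta|=\Lambda/\sqrt\pi$.

Let $L(t)=\pm1$ label the last identified leader, so that $LX\ge-h$. Define $U$ by
\[
U(-h)=0,\qquad U'(y)=e^{y^2/2}\int_y^\infty e^{-v^2/2}\,dv .
\]
Then $U''-yU'=-1$ and $U'(y)+U'(-y)=\sqrt{2\pi}\,e^{y^2/2}$, and $U'$ is bounded on $[-h,\infty)$. At each switch $U(LX)$ jumps by $U(h)=\Theta(h)$. Its mean is constant in time, so It\^o's formula gives
\[
\frac{\Theta(h)}{T_h}=\Lambda-\Ex\left[\beta LU'(LX)\right].
\]
For $|X|>h$, $L$ is the sign of $X$. Consequently $LU'(LX)$ is a function of $X$ alone plus the term $\frac12\sqrt{2\pi}\,L\,e^{X^2/2}\mathbf 1_{|X|\le h}$. The function of $X$ does not contribute, by independence. The remaining term contributes at most $h\,\Ex|\beta|=h\Lambda/\sqrt\pi$ in magnitude. This proves Eq.~(\ref{Th}) and completes Result 4.

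For $h=1$ we have $\Theta=2.995$, so $0.95/\kappa<T_1<3.5/\kappa$. The switching rate remains finite as the noise vanishes. Weaker noise makes the difference between the two correlations smaller, but the cutoff shrinks with it, and the coupling sets the time scale.

\section{Discussion and conclusions}

We have derived, in the many-mode limit, the main trends that Ref.~\cite{Shaw} found by measurement and simulation. The approximate equivalence of the two time shifts is an identity, even with detuning. The growth of synchronization is strict and is given by Eq.~(\ref{C}). The solution also identifies two boundaries, $\kappa^2=\delta^2-\Omega^2/8$ for pulsing and $\kappa^2=2\delta^2$ for complete synchronization. Both lie where the published simulations change character. We have performed no new simulations or experiments.

Shaw \textit{et al.}\ noted that their experiment synchronized at much weaker coupling than their model, and suggested the second polarization as a cause. Equation (\ref{weak}) shows that the assumed detuning is enough to produce a gradual rise, which becomes abrupt if the lasing modes are closer to resonance. In addition, their experimental coupling is a ratio of powers, whereas $\kappa$ multiplies a field. A power ratio of $10^{-4}$ corresponds to a field ratio of $10^{-2}$. Either effect could contribute to the discrepancy, and we have not tested them against data.

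The analysis has limits. At weak noise a simulation with 600 cells has rather few strongly occupied modes, so its correlations need not follow Eq.~(\ref{C}) closely. Within the pulsing interval our formulas describe an unstable state, and we have not constructed the large pulses. We used complete round-trips, and discarding the ends of each window, as in Ref.~\cite{Shaw}, would alter $r(s)$. Monotonic growth of the switching rate is established only in the cases of Result 4. We have not computed the switching rate for the phase measure, or explained why amplitude switches became less frequent at strong coupling in the experiment.

Two predictions could be tested by varying the detuning. The correlation curves should collapse when plotted against $\kappa/\delta$, with a knee at $\sqrt2$. The rate in Eq.~(\ref{Lb}) tends to zero as that knee is approached from above, so exchanges of leader should slow down markedly there.

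\begin{thebibliography}{99}
\bibitem{Heil} T. Heil, I. Fischer, W. Els\"asser, J. Mulet, and C. R. Mirasso, Phys. Rev. Lett. \textbf{86}, 795 (2001).
\bibitem{Mulet} J. Mulet, C. Mirasso, T. Heil, and I. Fischer, J. Opt. B \textbf{6}, 97 (2004).
\bibitem{Kanno} K. Kanno, T. Hida, A. Uchida, and M. Bunsen, Phys. Rev. E \textbf{95}, 052212 (2017).
\bibitem{Shaw} L. B. Shaw, I. B. Schwartz, E. A. Rogers, and R. Roy, Chaos \textbf{16}, 015111 (2006); arXiv:nlin/0603063.
\bibitem{Williams} Q. L. Williams, J. Garc\'ia-Ojalvo, and R. Roy, Phys. Rev. A \textbf{55}, 2376 (1997).
\bibitem{Rogers} E. A. Rogers-Dakin, J. Garc\'ia-Ojalvo, D. J. DeShazer, and R. Roy, Phys. Rev. E \textbf{73}, 045201(R) (2006).
\bibitem{Schwartz} I. B. Schwartz and L. B. Shaw, Phys. Rev. E \textbf{75}, 046207 (2007).
\bibitem{Landsman} A. S. Landsman, L. B. Shaw, and I. B. Schwartz, arXiv:0711.0761.
\bibitem{Franz} A. L. Franz, R. Roy, L. B. Shaw, and I. B. Schwartz, Phys. Rev. Lett. \textbf{99}, 053905 (2007); Phys. Rev. E \textbf{78}, 016208 (2008).
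\bibitem{DHuys12} O. D'Huys, I. Fischer, J. Danckaert, and R. Vicente, Phys. Rev. E \textbf{85}, 056209 (2012).
\bibitem{DHuys14} O. D'Huys, T. J\"ungling, and W. Kinzel, Phys. Rev. E \textbf{90}, 032918 (2014).
\bibitem{Thornburg} K. S. Thornburg, Jr., M. M\"oller, R. Roy, T. W. Carr, R.-D. Li, and T. Erneux, Phys. Rev. E \textbf{55}, 3865 (1997).
\bibitem{Pando} A. Pando, T. Hacohen, E. Bernstein, V. Shelukin, A. Friesem, and N. Davidson, arXiv:2609.20132.
\bibitem{Berlin} T. H. Berlin and M. Kac, Phys. Rev. \textbf{86}, 821 (1952).
\bibitem{Fischer} B. Fischer and R. Weill, arXiv:1207.2709.
\bibitem{Lorenzana} G. Garcia Lorenzana, A. Altieri, G. Biroli, M. Fruchart, and V. Vitelli, Phys. Rev. Lett. \textbf{135}, 187402 (2025).
\bibitem{Ikeda} H. Ikeda, arXiv:2604.04404.
\bibitem{Lichtner} M. Lichtner, M. Wolfrum, and S. Yanchuk, SIAM J. Math. Anal. \textbf{43}, 788 (2011).
\bibitem{Goodman} J. W. Goodman, \textit{Statistical Optics} (Wiley, New York, 1985).
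\bibitem{Aydore} S. Aydore, D. Pantazis, and R. M. Leahy, NeuroImage \textbf{74}, 231 (2013).
\end{thebibliography}

\end{document}
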